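\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[centering, hmargin=1.1in, vmargin=1.4in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\kum}{Kum}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{Meromorphic maps between non-algebraic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the dominant meromorphic maps, of any degree, between
non-algebraic K3 surfaces. Every such map onto a Kummer surface comes
from an isogeny of tori. For the general non-algebraic elliptic K3
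surface, the existence of a map is decided by the integral
transcendental lattice. It follows that domination is not a symmetric
relation between K3 surfaces: the double cover of a general even eight
admits no map in the opposite direction. The corresponding problem for
projective K3 surfaces is not solved here.
\end{abstract}

\maketitle

\section{Introduction}

Every isogeny of complex tori has a dual isogeny, and rational Hodge
structures decide whether two tori are isogenous. One would like to know
how much of this is true for K3 surfaces, when isogenies are replaced by
dominant rational maps. Shafarevich asked whether a projective K3 surface
$X$ dominates another one $Y$ as soon as the transcendental lattices
$T_X\otimes\Q$ and $T_Y\otimes\Q$ are Hodge isometric up to a positive
factor \cite{N2}. A positive answer would make domination a symmetric
relation.

The answer is positive in Picard number 20 and 19 \cite{In,N2}, and Ma
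proved it when $Y$ is a Kummer surface \cite{Ma}. In the other direction,
Chen's preprint \cite{Ch} states that a very general projective K3 surface
has no self-map of degree larger than one. As Ma observes, this gives a
negative answer in general, but it does not decide the question of
symmetry. Ma also gives a double cover which cannot be reversed in degree
two, although it can be reversed in a higher degree. Our starting point
is a result of Mehran \cite[Proposition 2.3]{Me}: the double cover of a
Kummer surface along an even eight made of nodes comes from an isogeny of
degree two.

We treat these questions for non-algebraic K3 surfaces, with no
restriction on the degree or on the monodromy of the maps. Our arguments
do not settle the projective case, for the reason given in
Remark \ref{projective}.

In section 2 we locate the ramification of a dominant map. In section 3
we deal with surfaces of algebraic dimension zero and with the general
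even eight. Section 4 is devoted to algebraic dimension one. In section 5
we extend Mehran's result to all maps onto a non-algebraic Kummer surface.
Finally, in section 6, we prove a Torelli theorem for maps onto a general
non-algebraic elliptic K3 surface.

Several of the tools are known. The observation of section 2 appears in
\cite{De}. Coverings of the complement of a configuration of
$(-2)$-curves are studied in \cite{SZ,Ca}. The closest work on
non-algebraic surfaces is that of H\"oring and Peternell \cite{HP}, which
concerns self-maps. The deformation used in section 6 is Verbitsky's
degenerate twistor deformation \cite{Ve}.

Writing $a(Y)$ for the algebraic dimension of $Y$ and $S_Y$ for its
N\'eron--Severi lattice, we obtain the following theorem.

\begin{theorem}\label{main}
Let $Y$ be a non-algebraic K3 surface.
\begin{enumerate}
\item If $a(Y)=0$, the dominant maps from K3 surfaces and
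two-dimensional tori onto $Y$ correspond bijectively to the finite
connected coverings of the complement of all the curves of $Y$.
\item If $a(Y)=1$, every dominant map from a K3 surface onto $Y$ is a
fiberwise isogeny followed by an admissible base change
(Definition \ref{admissible}). Every admissible base change of $Y$ is a
K3 surface.
\item If $Y=\kum(A)$, every K3 surface which dominates $Y$ is a Kummer
surface $\kum(B)$, and the map is induced by an isogeny $B\to A$, for a
suitable choice of origins.
\item Suppose that $S_Y$ is generated by the fiber of an elliptic
fibration having a nodal fiber. Then a K3 surface $X$ dominates $Y$ if
and only if there is a Hodge isometric embedding $T_X\hookrightarrow T_Y$.
\end{enumerate}
In each of the algebraic dimensions zero and one, there are K3 surfaces
$X$ and $Y$ such that $X$ dominates $Y$ and $Y$ does not dominate $X$.
\end{theorem}

\section{Ramification of a dominant map}

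Surfaces are compact, connected and smooth unless otherwise stated, and a
dominant map is a dominant meromorphic map. Such a map induces a finite
extension of the fields of meromorphic functions, so it preserves the
algebraic dimension. We use the following standard facts \cite{BHPV,Hu}.

\begin{itemize}
\item A surface with trivial canonical bundle is a K3 surface, a torus or
a primary Kodaira surface, and a bimeromorphic map between two such
surfaces is an isomorphism. A primary Kodaira surface has algebraic
dimension one. Its algebraic reduction is an elliptic curve, and so is
that of a torus of algebraic dimension one.
\item A K3 surface $Y$ has $a(Y)=0$ if and only if $S_Y$ is negative
definite. It then has finitely many curves. They are smooth rational and
form configurations of type $ADE$.
\item A K3 surface $Y$ has $a(Y)=1$ if and only if $S_Y$ is degenerate. Its
algebraic reduction is then an elliptic fibration $\pi_Y:Y\to\PP^1$ without
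multiple fibers, and every curve lies in a fiber.
\item Two K3 surfaces with Hodge isometric $H^2(\cdot,\Z)$ are isomorphic,
and every point of the period domain is the period of a K3 surface.
\end{itemize}

We denote by $\omega_Y$ a nowhere vanishing holomorphic two-form on $Y$. For
a K3 surface, $T_Y$ is the smallest primitive sublattice of $H^2(Y,\Z)$ whose
complexification contains $\omega_Y$. It equals $S_Y^\perp$ and has rank
$22-\rho(Y)$. It is degenerate when $a(Y)=1$.

Let $f:X\dashrightarrow Y$ be a dominant map from a K3 surface or a torus to
a K3 surface. Blowing up only above the points of indeterminacy, we get
the diagram
$$\xymatrix{S\ar[d]_{\epsilon}\ar[dr]^{g}&\\X\ar@{-->}[r]^{f}&Y}$$
where $g$ is holomorphic. Let $E\subset S$ be the exceptional curve of
$\epsilon$.

\begin{lemma}\label{ramification}
The map $g$ is a local isomorphism outside $E$, and it contracts no
connected component of $E$ to a point. If $X$ is a K3 surface, then
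$\rho(X)=\rho(Y)$.
\end{lemma}

\begin{proof}
Since $p_g(S)=1$, the nonzero form $g^*\omega_Y$ is a multiple of
$\epsilon^*\omega_X$, which vanishes only on $E$. If $g$ contracted the
component $\epsilon^{-1}(x)$, then $f$ would be holomorphic at $x$. Finally
$g^*$ and $\epsilon^*$ are injective on rational cohomology. Hence
$g^*(T_Y\otimes\Q)$ and $\epsilon^*(T_X\otimes\Q)$ are both the smallest
rational subspace whose complexification contains $H^{2,0}(S)$. Thus $T_X$
and $T_Y$ have the same rank.
\end{proof}

In particular $f$ contracts no curve of $X$.

\section{Algebraic dimension zero and even eights}

Let $Y$ be a K3 surface with $a(Y)=0$. Let $D$ be the union of all its curves
and put $Y^\circ=Y\setminus D$.

\begin{prop}\label{zero}
Restriction to $Y^\circ$ is a bijection between the following two sets,
both taken up to isomorphism over $Y$:
\begin{enumerate}
\item the dominant maps $X\dashrightarrow Y$, with $X$ a K3 surface or a torus;
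\item the finite connected unramified coverings of $Y^\circ$.
\end{enumerate}
Each of these maps is bimeromorphic to $Z/H\to Z/G$, where $Z$ is a K3
surface or a torus and $H\subset G$ are finite groups of symplectic
automorphisms of $Z$.
\end{prop}

\begin{proof}
Let $f:X\dashrightarrow Y$ be given. By Lemma \ref{ramification}, each connected
component of $E$ maps onto a connected curve, so $g(E)\subset D$. The map
$g^{-1}(Y^\circ)\to Y^\circ$ is therefore a proper local isomorphism, that
is, a finite covering. Its source is the complement of a proper analytic
subset of $S$, so it is connected.

Conversely, let $V\to Y^\circ$ be a finite connected covering. Contract $D$ to
obtain a normal surface $\overline Y$. Each singular point has a
neighborhood $\mathbb B/\Gamma$, where $\mathbb B\subset\C^2$ is a ball and
$\Gamma\subset SU(2)$ is finite. Since $\mathbb B\setminus\{0\}$ is simply
connected, each component of $V$ above the punctured neighborhood has the
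form $(\mathbb B\setminus\{0\})/\Gamma'$ with $\Gamma'\subset\Gamma$. Adding
one point to each of them, we get a compact normal surface $\overline V$,
finite over $\overline Y$, whose singularities are rational double points.
The pull-back of $\omega_Y$ extends to a nowhere vanishing form on the
minimal resolution $X_V$ of $\overline V$. As $a(X_V)=0$, the surface $X_V$ is
a K3 surface or a torus.

The covering attached to $X_V\dashrightarrow Y$ is $V$. If $V$ comes from $f$,
the Stein factorization of $S\to\overline Y$ is a normal finite cover
extending $V$, so it is $\overline V$. Then $X$ and $X_V$ are bimeromorphic
over $Y$, and hence isomorphic. This proves the bijection.

For the last statement, take for $Z$ the surface attached to the Galois
closure of $V$. Let $G$ be the covering group and $H$ the subgroup
corresponding to $V$. The group $G$ acts on $Z$ and fixes the pull-back of
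$\omega_Y$.
\end{proof}

An \emph{even eight} on a K3 surface is a set of eight disjoint smooth
rational curves whose sum is divisible by two in the N\'eron--Severi
lattice. The double cover branched along them is the blow-up of a K3
surface at eight points \cite{N1}. The primitive closure of their span is
the Nikulin lattice $N$, generated by orthogonal classes $c_1,\dots,c_8$ of
square $-2$ and by $\frac12\sum c_i$.

A very general period in the orthogonal complement of $N$ gives a K3
surface $Y$ with $S_Y=N$. A vector of $N$ with half-integral coordinates has
square at most $-4$, so the only roots of $N$ are the $\pm c_i$. By
Riemann--Roch we may assume that the $c_i$ are effective. Every curve has
one of these classes, and the $c_i$ are linearly independent. Hence $Y$ has
exactly eight curves, and they form an even eight. We call it a
\emph{general even eight}.

\begin{corollary}\label{eight}
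Let $\tau:X\dashrightarrow Y$ be the double cover of a general even eight.
There is no dominant map $Y\dashrightarrow X$.
\end{corollary}

\begin{proof}
A curve of $X$ would be mapped onto one of the eight curves of $Y$. But the
preimages of these curves in the double cover are the eight curves
contracted to obtain $X$. So $X$ has no curves, and $X^\circ=X$ is simply
connected. By Proposition \ref{zero}, a dominant map $Y\dashrightarrow X$ would
be an isomorphism. This is impossible, since $Y$ contains curves.
\end{proof}

\section{Elliptic fibration and base change}

Let $\pi:X\to\PP^1$ be a relatively minimal elliptic surface without multiple
fibers, and let $w$ be a local coordinate at $b\in\PP^1$. We denote by $c_X(b)$
the supremum of the real numbers $s$ such that $|w\circ\pi|^{-2s}$ is
integrable near the fiber $X_b$. This is the log canonical threshold of the
fiber, and Kodaira's list gives its values:
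$$\begin{array}{c|cccccccc}
X_b& I_n\ (n\geq0)&II&III&IV&I_n^*\ (n\geq 0)&IV^*&III^*&II^*\\ \hline
c_X(b)&1&5/6&3/4&2/3&1/2&1/3&1/4&1/6
\end{array}$$

Let $Y$ be a K3 surface with $a(Y)=1$. For a nonconstant map
$\psi:\PP^1\to\PP^1$, we write $e_b$ for the ramification index at $b$, and
$Y_\psi$ for the relatively minimal model of the pull-back of $\pi_Y$ by
$\psi$. The fibration $\pi_Y$ has a local section near every point, and
these sections pull back. So $Y_\psi$ has no multiple fibers.

\begin{definition}\label{admissible}
The base change $\psi$ is \emph{admissible} if $e_b\,c_Y(\psi(b))\leq1$ for all
$b$. A \emph{fiberwise isogeny} is a dominant map of elliptic surfaces which
induces the identity on the base.
\end{definition}

On a general fiber, a fiberwise isogeny is a nonconstant map of curves of
genus one, hence an isogeny once origins are chosen.

\begin{lemma}\label{threshold}
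Let $\pi:X\to\PP^1$ be as above and let $f:X\dashrightarrow Y$ be a dominant map
with $\pi_Y\circ f=\psi\circ\pi$. Then the divisor of $f^*\omega_Y$ has the form
$\sum m_bX_b$, with integers $m_b\geq0$, and
$$m_b+c_X(b)=e_b\,c_Y(\psi(b)).$$
\end{lemma}

\begin{proof}
The form $f^*\omega_Y$ is holomorphic on $X$ by Hartogs' theorem. By the
canonical bundle formula, $K_X$ is the pull-back of a line bundle on $\PP^1$.
This gives the shape of the divisor.

Choose coordinates $w$ at $b$ and $z$ at $\psi(b)$ with $z=w^{e_b}$, and small
discs $\Delta$ and $\Delta'=\psi(\Delta)$. Outside sets of measure zero, $f$
maps $\pi^{-1}(\Delta)$ onto $\pi_Y^{-1}(\Delta')$ with a constant finite degree
$k$. Therefore
$$\int_{\pi^{-1}(\Delta)}|w|^{-2s}\,f^*(\omega_Y\wedge\overline\omega_Y)
=k\int_{\pi_Y^{-1}(\Delta')}|z|^{-2s/e_b}\,\omega_Y\wedge\overline\omega_Y.$$
The supremum of the $s$ for which the left side is finite is $m_b+c_X(b)$.
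For the right side it is $e_b\,c_Y(\psi(b))$.
\end{proof}

\begin{prop}\label{one}
The surface $Y_\psi$ is a K3 surface if and only if $\psi$ is admissible.
Every dominant map $f:X\dashrightarrow Y$ from a K3 surface decomposes as
$$\xymatrix{X\ar@{-->}[r]\ar[dr]_{\pi_X}&Y_\psi\ar@{-->}[r]\ar[d]&Y\ar[d]^{\pi_Y}\\
&\PP^1\ar[r]^{\psi}&\PP^1}$$
where $\psi$ is admissible and the first map is a fiberwise isogeny. Moreover
$$c_X(b)=e_b\,c_Y(\psi(b))\quad\text{for all }b.$$
\end{prop}

\begin{proof}
Apply Lemma \ref{threshold} to $Y_\psi$. Since thresholds lie in $(0,1]$, we
have $m_b=0$ exactly when $e_b\,c_Y(\psi(b))\leq1$. So the canonical bundle of
$Y_\psi$ is trivial exactly when $\psi$ is admissible. In that case $Y_\psi$ is
a K3 surface, because it has algebraic dimension one and its algebraic
reduction is $\PP^1$.

Now let $f$ be given. Then $a(X)=1$, and every meromorphic function on $X$ is
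a rational function of $\pi_X$. Hence $\pi_Y\circ f=\psi\circ\pi_X$ for some
$\psi$, and $f$ factors through $Y_\psi$. The form $f^*\omega_Y$ vanishes
nowhere, so Lemma \ref{threshold} gives the last formula. That formula shows
that $\psi$ is admissible.
\end{proof}

Note that an admissible base change can ramify only above nonreduced
fibers. If all the fibers of $Y$ are reduced, then $\psi$ is unramified, and
so it is an isomorphism.

\section{Maps onto a Kummer surface}

We use Nikulin's theorem \cite{N1} in the following form. If a K3 surface $X$
contains sixteen disjoint smooth rational curves, then the double cover
branched along them is the blow-up of a torus $B$ at sixteen points, and it
identifies $X$ with $\kum(B)$.

\begin{theorem}\label{kummer}
Let $A$ be a non-algebraic two-dimensional torus and let
$f:X\dashrightarrow\kum(A)$ be a dominant map from a K3 surface. There is a
commutative diagram
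$$\xymatrix{B\ar[r]^{p}\ar@{-->}[d]&A\ar@{-->}[d]\\
X=\kum(B)\ar@{-->}[r]^-{f}&\kum(A)}$$
where $p$ is an isogeny followed by the translation by a two-torsion point.
\end{theorem}

\begin{proof}
Put $Y=\kum(A)$ and $A=\C^2/L$.

Suppose first that $a(A)=0$. Then $A$ has no curves, since the translates of a
curve would give infinitely many. Hence
$Y^\circ=(A\setminus A[2])/\{\pm1\}$. Its universal cover is
$\C^2\setminus\frac12L$ and its fundamental group is $L\rtimes\{\pm1\}$. By
Proposition \ref{zero}, the map $f$ corresponds to a subgroup $H$ of finite
index. If $H$ were contained in $L$, then $X$ would be a torus. So $H$ is
generated by $L'=H\cap L$ and an involution $z\mapsto l-z$ with $l\in L$. We
take $B=\C^2/L'$, with origin at $l/2$.

Suppose now that $a(A)=1$. The algebraic reduction of $A$ is the quotient
$A\to C'$ by an elliptic curve $C$. The fibration $\pi_Y:Y\to C'/\{\pm1\}=\PP^1$
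has fibers of type $I_0^*$ above the four branch points of $C'\to\PP^1$, and its
other fibers are isomorphic to $C$. Let $\psi$ be the admissible base change of
Proposition \ref{one}, and let $k$ be its degree. It is unramified away from
these four points, and above them $e_b\in\{1,2\}$. By the Hurwitz formula there
are $2k-2$ points with $e_b=2$. So exactly $4k-2(2k-2)=4$ points
$b_1,\dots,b_4$ above the branch points have $e_b=1$.

\smallskip
\noindent\textit{Claim:} The singular fibers of $X$ are four fibers of type
$I_0^*$, above $b_1,\dots,b_4$.

\noindent\textit{Proof of the claim:} The general fiber of $X$ is isogenous to
$C$. An isogeny class is countable, so the $j$-invariant of $\pi_X$ is
constant. This excludes the types $I_n$ and $I_n^*$ with $n>0$. By
Proposition \ref{one}, we have $c_X(b_i)=1/2$, and $c_X(b)=1$ at all other
points. The table of section 4 gives the claim.

\smallskip
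Write $\C(C')=\C(\PP^1)(\sqrt h)$. The torus $A$ is bimeromorphic to the
double cover of $Y$ defined by $\sqrt{h\circ\pi_Y}$. The function $h\circ\psi$
has odd order exactly at $b_1,\dots,b_4$. Hence the double cover of $X$ defined
by $\sqrt{h\circ\psi\circ\pi_X}$ is branched exactly along the sixteen
components of multiplicity one of the singular fibers. These are disjoint,
so by Nikulin's theorem this cover is bimeromorphic to a torus $B$ with
$X=\kum(B)$.

By construction $f$ lifts to a dominant map $p:B\dashrightarrow A$ commuting with
the two involutions. As $A$ contains no rational curves, $p$ is holomorphic,
and therefore affine. It sends the origin to a fixed point of $-1$.
\end{proof}

\begin{example}
Ma's criterion \cite{Ma} does not extend to non-algebraic surfaces. Let $A$ be
a torus of Picard number zero, and let $X$ be the K3 surface whose second
cohomology is the Hodge structure $H^2(A,\Z)\oplus E_8(-1)^2$. Then
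$T_X(2)\simeq T_{\kum(A)}$. The curves of $X$ form two diagrams of type $E_8$,
so $X$ does not contain sixteen disjoint curves. By Theorem \ref{kummer}, it
dominates no Kummer surface.
\end{example}

\section{A Torelli theorem for dominant maps}

We first construct some maps. Let $\pi:J\to\PP^1$ be a projective elliptic K3
surface with a section and with fiber class $F$. Choose a smooth two-form
$\eta$ on $\PP^1$ of integral one, supported in a small disc of regular
values. Following \cite{Ve}, we put
$$\Omega_t=\omega_J+t\,\pi^*\eta,\qquad t\in\C.$$
For reasons of type, $\pi^*\eta$ has zero product with $\omega_J$ and with
$\overline\omega_J$, and its square is zero. Thus
$$d\Omega_t=0,\qquad\Omega_t^2=0,\qquad
\Omega_t\wedge\overline\Omega_t=\omega_J\wedge\overline\omega_J.$$
Hence $\Omega_t$ is the holomorphic two-form of a complex structure on the
manifold underlying $J$. We obtain a K3 surface $J_t$ with period
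$[\omega_J]+tF$. Since $\pi^*dz\wedge\Omega_t=0$ for a local coordinate $z$, the
map $\pi$ is holomorphic on $J_t$. Outside the preimage of the disc, $J_t$
coincides with $J$. In particular they have the same singular fibers and
the same monodromy.

Let $m_n$ be the fiberwise multiplication by $n\geq1$ on $J$. It satisfies
$m_n^*\omega_J=n\omega_J$ and preserves $\pi^*\eta$, so
$m_n^*\Omega_{nt}=n\Omega_t$. Above the regular values it is a local
diffeomorphism, and so it is holomorphic from $J_t$ to $J_{nt}$. Near the
singular fibers it is the usual rational map. We get a dominant map
$$m_n:J_t\dashrightarrow J_{nt}$$
of degree $n^2$.

\begin{lemma}\label{twist}
Let $X$ be a K3 surface with $S_X=\Z F$ and $F^2=0$. Choose a decomposition
$H^2(X,\Z)=U\oplus\Lambda$, where $U$ is a hyperbolic plane containing $F$, and
write $\omega_X=\omega_0+\alpha F$ with $\omega_0\in\Lambda\otimes\C$. There is a
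surface $J$ as above such that $J_t$ has period $\omega_0+tF$ for all $t$. In
particular $X\simeq J_\alpha$.
\end{lemma}

\begin{proof}
The plane $U$ exists because $F$ is primitive and isotropic in an even
unimodular lattice. The class $\omega_X$ has the stated form because
$\omega_X\cdot F=0$. We have $\omega_0^2=0$ and
$\omega_0\cdot\overline\omega_0>0$, so $\omega_0$ is the period of a marked K3
surface $J$ with $U\subset S_J$. Changing the marking by a sign and by
reflections in roots of $S_J$, we may assume that $F$ is nef. It is then the
fiber class of an elliptic fibration with a section \cite{Hu}. The last
statement follows from the Torelli theorem.
\end{proof}

In this situation $T_X=\Z F\oplus\Lambda$, and $\Lambda$ is unimodular of rank
twenty. All the fibers of $X$ are irreducible, since $S_X$ contains no root.

\begin{theorem}\label{torelli}
Let $Y$ be a K3 surface such that $S_Y$ is generated by the fiber $F_Y$ of an
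elliptic fibration having a nodal fiber. For a K3 surface $X$ and an integer
$d\geq 1$, the following are equivalent:
\begin{enumerate}
\item there is a dominant map $X\dashrightarrow Y$ of degree $d$;
\item $d=n^2$ for an integer $n\geq1$, and there is a Hodge isometric embedding
$T_X\hookrightarrow T_Y$ of index $n$.
\end{enumerate}
Up to isomorphisms, every such map is $m_n:J_\alpha\dashrightarrow J_{n\alpha}$.
\end{theorem}

\begin{proof}
Let $\iota:T_X\to T_Y$ be an embedding as in (2). Then $T_X$ is degenerate of
rank $21$, so $S_X=\Z F$ with $F^2=0$. We use the notation of
Lemma \ref{twist}. The lattice $\iota(\Lambda)$ is unimodular, so
$$H^2(Y,\Z)=U'\oplus\iota(\Lambda),\qquad T_Y=\Z F_Y\oplus\iota(\Lambda),$$
where $U'$ is a hyperbolic plane containing $F_Y$. Since $\iota$ maps the
radical into the radical and has index $n$, we may assume that
$\iota(F)=nF_Y$, after replacing $\iota$ by $-\iota$ if necessary. The period of
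$Y$ is then $\iota(\omega_0)+n\alpha F_Y$. By the Torelli theorem
$Y\simeq J_{n\alpha}$, and $m_n$ is the required map.

Conversely, let $f:X\dashrightarrow Y$ be dominant. Then $a(X)=1$, and $\rho(X)=1$
by Lemma \ref{ramification}. So $X\simeq J_\alpha$ by Lemma \ref{twist}. The
fibers of $Y$ are reduced. By Proposition \ref{one} we may therefore identify
the two bases so that $f$ is a fiberwise isogeny. For general $b$, it embeds
$H_1(X_b,\Z)$ in $H_1(Y_b,\Z)$ as a monodromy invariant subgroup of finite
index.

\smallskip
\noindent\textit{Claim:} Every such subgroup has the form $nH_1(Y_b,\Z)$.

\noindent\textit{Proof of the claim:} Suppose not. After dividing by the
largest possible integer, we get an invariant subgroup with nontrivial
cyclic quotient. Reducing modulo a prime $\ell$ which divides its index, we
get an invariant line in $H_1(Y_b,\Z/\ell)$.

By Lemma \ref{twist}, there is a projective elliptic K3 surface $K$ with a
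section which has the same singular fibers and the same monodromy as $Y$.
Say it has $r\geq1$ fibers of type $I_1$ and $s$ fibers of type $II$, so that
$r+2s=24$. The invariant line defines an isogeny of degree $\ell$ from the
generic fiber of $K$ to that of a relatively minimal elliptic surface $K'$
with a section. Because of the dual isogeny, $K$ and $K'$ dominate each other.
Hence $p_g(K')=1$, and $K'$ has Euler number $24$.

At a fiber of type $I_1$, the only subgroup of order $\ell$ of the Tate curve
which is invariant under the local monodromy is $\mu_\ell$. So $K'$ has a fiber
of type $I_\ell$ there. At a fiber of type $II$, the reduction of $K'$ is again
additive, and its fiber has Euler number at least two. Thus
$24\geq\ell r+2s>24$, which is absurd.

\smallskip
By the claim, the fibers of $X_b\to Y_b$ are the orbits of the translations
by $n$-torsion points. These are also the fibers of $m_n$. So the image of
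$(m_n,f):X\dashrightarrow J_{n\alpha}\times Y$ has degree one over each factor.
It defines an isomorphism $J_{n\alpha}\simeq Y$ which identifies $f$ with $m_n$.
In particular $d=n^2$. Finally, the endomorphism of $\Z F\oplus\Lambda$ which is
the identity on $\Lambda$ and multiplies $F$ by $n$ preserves the form and sends
$\omega_0+\alpha F$ to $\omega_0+n\alpha F$. It is a Hodge isometric embedding
$T_X\hookrightarrow T_Y$ of index $n$.
\end{proof}

\begin{corollary}\label{reverse}
Let $Y$ be as in Theorem \ref{torelli}. If there is a dominant map
$X\dashrightarrow Y$ of degree larger than one from a K3 surface, then $Y$ does
not dominate $X$.
\end{corollary}

\begin{proof}
Otherwise $Y$ has a self-map of degree $m^2$ with $m>1$. By
Theorem \ref{torelli}, there is a Hodge isometric embedding $u:T_Y\to T_Y$ with
$u(F_Y)=\pm mF_Y$. It induces an isometry of the unimodular lattice
$T_Y/\Z F_Y$. The characteristic polynomial $P\in\Z[x]$ of this isometry
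satisfies $P(0)=\pm1$.

Write $u(\omega_Y)=\lambda\omega_Y$. The image of $\omega_Y$ in
$(T_Y/\Z F_Y)\otimes\C$ is not zero, so $P(\lambda)=0$. The kernel of $P(u)$ is
thus a primitive sublattice whose complexification contains $\omega_Y$. By the
minimality of $T_Y$ we get $P(u)=0$. Applying this to $F_Y$ gives $P(\pm m)=0$, so
$m$ divides $P(0)$, a contradiction.
\end{proof}

Such surfaces exist. Take $J$ with $S_J=U$ and with $24$ nodal fibers, and take
$\alpha$ outside the countable set $\omega_J\cdot H^2(J,\Q)$. A class $x$ with
$x\cdot\omega_J+n\alpha\,(x\cdot F)=0$ is then orthogonal to $F$ and to
$\omega_J$, so it is a multiple of $F$. Hence every $J_{n\alpha}$ satisfies the
hypothesis of Theorem \ref{torelli}. In the chain
$$J_\alpha\dashrightarrow J_{2\alpha}\dashrightarrow J_{4\alpha}\dashrightarrow\cdots$$
all the rational transcendental lattices are Hodge isometric, and no surface
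dominates an earlier one. Together with Propositions \ref{zero} and \ref{one},
Corollary \ref{eight} and Theorems \ref{kummer} and \ref{torelli}, this proves
Theorem \ref{main}.

\begin{remark}\label{projective}
For $\alpha\in\omega_J\cdot H^2(J,\Q)$, the surface $J_\alpha$ is projective and
dominates $J$. We do not know whether $J$ always dominates $J_\alpha$. Our proofs
use the fact that the curve $g(E)$ of Lemma \ref{ramification} is contractible
or lies in fibers. On a projective surface it may support an ample divisor,
and the arguments above say nothing about such maps.
\end{remark}

\end{document}
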